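\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bX}{\mathbf X}
\newcommand{\bGam}{\mathbf\Gamma}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\GSp}{\mathbf{GSp}}
\newcommand{\Spb}{\mathbf{Sp}}
\newcommand{\GO}{\mathbf{GO}}
\newcommand{\GSO}{\mathbf{GSO}}
\newcommand{\SO}{\mathbf{SO}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\std}{std}
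\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Trans}{Trans}

\begin{document}
\title{A short proof of Arthur's multiplicity formula for $\GSp_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a shorter proof of the theorem of Gee and Ta\"ibi describing the discrete
automorphic spectrum of $\GSp_4$, over any number field and for any central
character. The stabilised twisted trace formula for $\GL_4\times\GL_1$ is replaced
by one use of the ordinary stable trace formula, a theta lift and a Fourier
expansion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
The multiplicity formula for the discrete spectrum of $\GSp_4$ was announced by
Arthur in \cite{Art04}. When the central character is a square it follows from the
case $\SO_5$ of \cite{Art13}. The general case is due to Gee and Ta\"ibi
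\cite[Theorem 7.4.1]{GeT19}. They use the stabilised twisted trace formula for
$\GL_4\times\GL_1$, in which the contribution of $\GSp_4$ has to be separated from
those of the other twisted endoscopic groups. This requires the exterior square,
tensor product and Asai transfers. Reading off the multiplicities then requires
twisted character identities at every place.

We prove the same theorem (Theorem \ref{thm:main} below) without these steps. We
keep the following inputs of \cite{GeT19}:
\begin{itemize}
\item the results of \cite{Art13} for $\SO_5$ and $\Spb_4$, and the ordinary stable
trace formula for $\GSp_4$;
\item the local Langlands correspondence and the transfer of globally generic cusp
forms, from \cite{GaT11};
\item the tempered character identities and the description of Yoshida lifts, from
\cite{CG15}.
\end{itemize}
To these we add standard facts about the theta correspondence, of which the deepest
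is the nonvanishing criterion of \cite{GQT14}.

Section \ref{sec:statement} states the theorem and the main results that we quote.
The theorem concerns explicit local packets. In Section \ref{sec:local} we check
that these satisfy the endoscopic character identities, and so recover
\cite[Theorem 3.1.1]{GeT19} as well. All the constants are found by taking a trace
on Whittaker functionals. That section is local, and the later sections do not use
it.

The global argument is divided according to the Arthur parameter of the restriction
to $\Spb_4$. Section \ref{sec:generic} treats generic parameters. Outside the
Yoshida case, the stable trace formula shows that multiplicities are constant on
$L$-packets, so we may assume that every local component is generic. The theta lift
to $\GL_4$ is then nonzero, so the representation is globally generic, and
\cite{GaT11} applies. Section \ref{sec:nongeneric} treats the other parameters by
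Fourier expansion along the Siegel parabolic. Either the central character is a
square, or the representation contains a form with the same Fourier coefficients as
a binary theta series. Cuspidal and residual forms are handled together. Section
\ref{sec:end} assembles the proof.

Our result depends on \cite{Art13}, and is conditional to the extent that that book
is. Twisted trace formulas are of course still used inside \cite{Art13} and
\cite{CG15}. We do not discuss the application to the local Langlands
correspondence for $\Spb_4$ in \cite[\S 8]{GeT19}.

Several of the ideas come from earlier work. The passage from local to global
genericity is due to Kudla, Rallis and Soudry \cite{KRS92}, and was used by Jiang
and Soudry \cite{JiS07} for multiplicity one over totally real fields. Takeda
\cite{Tak10} uses theta lifts to transfer certain non-generic forms to $\GL_4$. For
cohomological representations, generic members of near equivalence classes and
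multiplicities in packets are studied in \cite{Wei07,RW21}. Xu \cite{Xu18,Xu21}
combines restriction with stable trace formulas in all ranks, and obtains the
packets of generic parameters up to twist. The non-tempered forms were constructed
in \cite{HPS83,PS83,Sou88}, and our use of their Fourier coefficients follows those
papers and \cite{Li89}. Schmidt \cite{Sch20} identifies local packets by comparing
such constructions with Arthur's global theorem, as we do in Proposition
\ref{prop:packets}. The comparison of resolutions in Section \ref{sec:local} comes
from \cite{MW06,AMR18} by way of \cite{GeT19}. Our contribution is to show that
these ideas give the whole classification in a few pages.

\subsection{Notation and conventions}
Let $\bG=\GSp_4$, with similitude character $\nu$. Its Siegel parabolic is
$\bP=\bM\bN$. Its Klingen parabolic $\bQ$ has Levi subgroup $\GL_1\times\GL_2$, in
coordinates for which $\Ind_\bQ(\xi\otimes\pi)$ has parameter
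$\varphi_\pi\oplus\xi\varphi_\pi$. Parabolic induction is normalised. The only
proper elliptic endoscopic group of $\bG$ is $\bH=(\GL_2\times\GL_2)/\GL_1$.

The letter $k$ denotes a local field of characteristic zero, and $F$ a number field
with ad\`eles $\A$. The letter $S$ denotes a sufficiently large finite set of places
containing the infinite ones. For a unitary character $\chi$ of
$\A^\times/F^\times$, let $L^2(\chi)$ be the discrete spectrum of $\bG$ with central
character $\chi$. A \emph{constituent} of $L^2(\chi)$ is an irreducible closed
subspace $\Pi$, and $m(\Pi)$ is the multiplicity of its isomorphism class. We write
$c(\Pi)$ for its family of Satake parameters, ignoring finitely many places, and
$L^2_c(\chi)$ for the sum of the constituents with family $c$. We view $c$ in
$\mathrm{GL}_4(\C)$. Its image $\std(c)$ in $\mathrm{SO}_5(\C)$ satisfies
$\bigwedge^2c\otimes\chi^{-1}=1\oplus\std(c)$.

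\section{Arthur's classification}\label{sec:statement}

\subsection{Local packets}\label{subsec:packets}
Let $\psi:\mathrm{WD}_k\times\mathrm{SL}_2(\C)\to\mathrm{GSp}_4(\C)$ be a parameter
with unitary similitude character $\chi$, and let $\varphi_\psi$ be the associated
$L$-parameter. The packet $\Pi_\psi$, and the characters $\langle\cdot,\pi\rangle$
of the component group $\mathcal S_\psi$, are defined as follows. These are the
packets of \cite[\S 3]{GeT19}.
\begin{enumerate}[(P1)]
\item If $\psi$ is trivial on $\mathrm{SL}_2(\C)$, then $\Pi_\psi$ is the
$L$-packet of \cite{GaT11}, or of Langlands if $k$ is Archimedean.
\item If $\chi=\eta^2$, then $\Pi_\psi$ is the twist by $\eta\circ\nu$ of Arthur's
packet for the parameter $\psi\otimes\eta^{-1}$ of $\SO_5$. By \cite{CG15} this
agrees with (P1) for tempered parameters.
\item In the remaining case $\psi=\varphi[2]$, where $\varphi$ is induced from a
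unitary character $\mu$ of an \'etale quadratic algebra $K/k$ with
$\mu|_{k^\times}=\chi$. Here $\mathcal S_\psi=1$. If $K$ is a field, then
$\Pi_\psi$ consists of the Langlands quotient $L(\psi)$ with parameter
$\varphi_\psi$. If $K$ is split and $\mu=(\eta_1,\eta_2)$, then $\Pi_\psi$ consists
of the constituents of
\[I(\mu)=\Ind_\bQ\bigl(\eta_2\eta_1^{-1}\otimes(\eta_1\circ\det)\bigr).\]
\end{enumerate}
The description for split $K$ remains true when $\chi$ is a square
\cite[Prop.\ 2.4.3]{Art13}. We need two facts about $L$-packets with unitary central
character.
\begin{enumerate}[(L1)]
\item A tempered $L$-packet has exactly one generic member. An $L$-packet which is
not a singleton is a tempered pair $\{\pi^+,\pi^-\}$, with $\pi^+$ generic, and its
parameter is ramified. The $\pi^\pm$ are discrete series, or else the two summands
of a representation induced from a discrete series. The character
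$\tr\pi^+-\tr\pi^-$ is an endoscopic transfer from $\bH$. See
\cite{GaT11,CG15,She82}.
\item A standard module induced from a proper parabolic subgroup is irreducible if
its exponent $\lambda$ satisfies $\langle\lambda,\alpha^\vee\rangle<1$ for every
root $\alpha$ \cite{ST93,SV80}. It is then generic, because the proper Levi
subgroups are products of general linear groups.
\end{enumerate}

\subsection{Global parameters and the multiplicity formula}
Let $E/F$ be a quadratic extension with conjugation $\iota$, and let $\mu$ be a
unitary Hecke character of $E$. We write $\pi(\mu)$ for its automorphic induction to
$\GL_2$. The set $\Psi(\chi)$ of discrete parameters consists of the following formal
sums, in which $\pi,\pi_i$ are cuspidal and $\eta,\eta_i$ are square roots of $\chi$.
\begin{enumerate}[(a)]
\item General type: $\pi$ on $\GL_4$, where $\pi\cong\pi^\vee\otimes\chi$ and
$L^S(s,\bigwedge^2\pi\otimes\chi^{-1})$ has a pole at $s=1$.
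\item Yoshida type: $\pi_1\boxplus\pi_2$, where $\pi_1\not\cong\pi_2$ are on $\GL_2$
with central character $\chi$.
\item Soudry type: $\pi(\mu)[2]$, where $\mu\ne\mu^\iota$ and $\mu|_{\A^\times}=\chi$.
\item $\pi\boxplus\eta[2]$, where $\pi$ is on $\GL_2$ with central character $\chi$.
\item $\eta_1[2]\boxplus\eta_2[2]$, where $\eta_1\ne\eta_2$.
\item $\eta[4]$.
\end{enumerate}
The group $\mathcal S_\psi$ has order two in cases (b), (d), (e), and is otherwise
trivial. Its character $\varepsilon_\psi$ is nontrivial exactly in case (d) with
$\varepsilon(1/2,\pi\otimes\eta^{-1})=-1$.

Each $\psi$ has a Satake family $c(\psi)$ and localisations $\psi_v$. In case (a)
these are symplectic by Theorem \ref{thm:GT} below. In cases (a) and (b), an
unbounded $\psi_v$ has exponents less than $1/2$, so by (L2) it makes no difference
whether $\Pi_{\psi_v}$ is defined by (P1) or by parabolic induction. Let $\Pi_\psi$
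consist of the products $\Pi=\bigotimes'\Pi_v$ with $\Pi_v\in\Pi_{\psi_v}$ almost
always unramified, and put
$\langle\cdot,\Pi\rangle=\prod_v\langle\cdot,\Pi_v\rangle$.

\begin{thm}[Gee--Ta\"ibi]\label{thm:main}
For every number field $F$ and every unitary character $\chi$ of
$\A^\times/F^\times$,
\[L^2(\chi)\cong\bigoplus_{\psi\in\Psi(\chi)}\
\bigoplus_{\Pi\in\Pi_\psi,\ \langle\cdot,\Pi\rangle=\varepsilon_\psi}\Pi.\]
\end{thm}

\subsection{Results that we quote}
We use the following results of Jacquet and Shalika \cite{JS76,JS81} freely. An
isobaric representation is determined by its Satake family. If $\pi$ is unitary and
cuspidal on $\GL_n$, then its local exponents lie in $(-1/2,1/2)$, and
$L^S(s,\pi\times\pi^\vee)$ has a simple pole at $s=1$. Also $L^S(s,\pi)$ is finite
and nonzero at $s=1$, unless $\pi$ is the trivial character.

\begin{thm}[{\cite[\S 1.5]{Art13}}]\label{thm:Arthur}\leavevmode
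\begin{enumerate}
\item Theorem \ref{thm:main} holds if $\chi$ is a square.
\item A discrete automorphic representation $\sigma$ of $\Spb_4$ has the Satake
family of a parameter $\psi'$ of one of the following forms:
\begin{enumerate}[(i)]
\item a sum of distinct self-dual unitary cuspidal representations;
\item $1[5]$, or $\pi[2]\boxplus1$ with $\pi$ cuspidal on $\mathbf{PGL}_2$;
\item $\omega[3]\boxplus\rho$, where $\omega$ is the character of a quadratic field
extension $E/F$, and $\rho$ is a self-dual unitary automorphic induction from $E$
with central character $\omega$.
\end{enumerate}
In case \emph{(i)}, $\sigma_v$ is a subquotient of a standard module with the same
exponents as $\psi'_v$.
\end{enumerate}
\end{thm}

Let $\Pi$ be a constituent of $L^2(\chi)$. Its forms restrict to a nonzero space of
square-integrable automorphic forms on $\Spb_4(\A)$, because Langlands' criterion in
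terms of cuspidal exponents is the same for the two groups. Let $\sigma$ be an
irreducible summand of this space. Then $\sigma_v$ occurs in $\Pi_v|_{\Spb_4}$, and
$\sigma$ is cuspidal if $\Pi$ is. The parameter $\psi'$ of $\sigma$ has Satake family
$\std(c(\Pi))$, so it depends only on $c(\Pi)$. We call it the \emph{restricted
parameter}, and say that it is \emph{generic} in case (i).

\begin{thm}[{\cite[Theorem 12.1]{GaT11}}]\label{thm:GT}
For every globally generic cuspidal $\Pi\subset L^2(\chi)$ there is a
$\psi\in\Psi(\chi)$, of general or Yoshida type, such that $\Pi_v$ has $L$-parameter
$\psi_v$ for all $v$. Every $\psi$ of general type arises in this way.
\end{thm}

\begin{thm}[{\cite[Theorem 3.1]{CG15}}]\label{thm:CG}
If $\psi$ is of Yoshida type, then $L^2_{c(\psi)}(\chi)$ is the direct sum of the
$\Pi\in\Pi_\psi$ with $\langle\cdot,\Pi\rangle=1$.
\end{thm}

The last result is the special case $n=4$, $m=6$ of \cite[Theorems 1.2(ii) and
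1.3(ii)]{GQT14}. It may be stated with the partial $L$-function because local
$L$-factors have no zeros.

\begin{thm}\label{thm:GQT}
Let $\sigma$ be a cuspidal representation of $\Spb_4(\A)$ whose theta lifts to the
split groups $\mathbf O_{r,r}$ vanish for $r\le2$. Suppose that every $\sigma_v$ has
a nonzero theta lift to $\mathbf O_{3,3}$, and that $L^S(s,\sigma,\std)$ has no zero
at $s=1$. Then the theta lift of $\sigma$ to $\mathbf O_{3,3}$ is nonzero.
\end{thm}

\section{Character identities for the local packets}\label{sec:local}

\subsection{Whittaker normalisation}
Let $\bGam=\GL_4\times\GL_1$, with the pinned involution
$\vartheta(g,x)=(J\,{}^tg^{-1}J^{-1},x\det g)$ and a $\vartheta$-stable Whittaker
datum. Write $\Trans$ for the Whittaker-normalised transfer of stable characters from
$\bG(k)$ to $\bGam(k)\rtimes\vartheta$.

Let $Y$ be a representation of $\bGam(k)\rtimes\langle\vartheta\rangle$ of finite
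length. We write $\tr_\vartheta Y$ for its twisted character, and $w(Y)$ for the
trace of $\vartheta$ on its space of Whittaker functionals. The Whittaker functor is
exact (see \cite{CHM00} for Archimedean $k$), so $w$ is additive. Both $w$ and
$\tr_\vartheta$ vanish on representations induced from $\bGam(k)$, and both change
sign with the action of $\vartheta$. By linear independence of twisted characters,
$w(Y)$ is therefore a linear function of $\tr_\vartheta Y$.

For an $L$-parameter $\varphi$ of $\bG$, let $D_\varphi$ be the sum of the characters
of the standard modules attached to its $L$-packet. Let $Y_\varphi$ be the
corresponding standard module of $\bGam(k)$, with $\vartheta$ acting so that
$w(Y_\varphi)=1$. The Langlands quotient $\pi_\psi$ of $Y_{\varphi_\psi}$ inherits an
action of $\vartheta$, which is its Whittaker normalisation. It is known that
$D_\varphi$ is stable and that
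\begin{equation}\label{eq:standard}
\Trans D_\varphi=z_\varphi\tr_\vartheta Y_\varphi,\qquad z_\varphi\in\C^\times,
\end{equation}
where $z_\varphi=1$ except possibly when $k=\R$ and $\varphi$ is discrete. For
tempered $\varphi$ this is \cite[Main Theorem and \S 6]{CG15} together with
\cite{Mez16}. The other cases follow by twisting and by analytic continuation in the
exponent.

\subsection{The identities}

\begin{thm}[Gee--Ta\"ibi]
Let $\psi$ be bounded, and let $s_\psi$ be the image of $-1\in\mathrm{SL}_2(\C)$. The
members of $\Pi_\psi$ are unitary. The character
$\sum_{\pi\in\Pi_\psi}\langle s_\psi,\pi\rangle\tr\pi$ is stable, with transfer
$\tr_\vartheta\pi_\psi$. For semisimple $s$ centralising $\psi$, the character
$\sum_\pi\langle ss_\psi,\pi\rangle\tr\pi$ is the transfer of the stable character of
$\psi$ on the endoscopic group attached to $s$.
\end{thm}

\begin{proof}
In case (P2) this is \cite[Theorem 2.2.1]{Art13}. In case (P1), by
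\cite{CG15,She82}, it remains to show that $z_\varphi=1$ when $k=\R$ and $\varphi$ is
discrete.

After twisting by a power of $|\nu|$, there is an irreducible algebraic
representation $V$ of $\bG$ with the same infinitesimal and central characters as
$\Pi_\varphi$. Its character is stable, so $\tr V=\sum a_{\varphi'}D_{\varphi'}$. The
only discrete parameter that can occur is $\varphi$. We have $a_\varphi\ne0$, since
the other terms vanish on the regular elliptic set. Each $D_{\varphi'}$ contributes
one Whittaker functional and $V$ has none, so $\sum a_{\varphi'}=0$.

The twisted endoscopic datum has $s=1$ and the restricted root system of
$(\bGam,\vartheta)$ is reduced, so the transfer factor is constant on related pairs
\cite[\S 4]{KS99}. By the twisted Weyl character formula \cite{Jan73},
$\Trans(\tr V)$ is then a multiple of the twisted character of the algebraic
representation of $\bGam$ with the same highest weight. Applying $w$ gives
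$\sum a_{\varphi'}z_{\varphi'}=0$. Subtracting, $a_\varphi(z_\varphi-1)=0$.

Now consider case (P3). We claim that there is a tempered $\varphi'$ such that
\begin{equation}\label{eq:resolution}
D_{\varphi_\psi}=\sum_{\pi\in\Pi_\psi}\tr\pi+D_{\varphi'},
\end{equation}
and such that the $\vartheta$-invariant composition factors of $Y_{\varphi_\psi}$ are
$\pi_\psi$ and $Y_{\varphi'}$, each occurring once.
\begin{itemize}
\item If $K$ is a $p$-adic field, take for $\varphi'$ the tensor product of $\varphi$
with the standard representation of $\mathrm{SU}(2)$. Both standard modules have
length two, with a discrete series subrepresentation \cite{ST93,GaT11}.
\item If $K/k=\C/\R$, write $I_a$ for the parameter induced from $(z/|z|)^{2a}$. Up
to twist $\varphi=I_a$ with $a\in\frac12+\Z_{\ge0}$. Take
$\varphi'=I_{a+1/2}\oplus I_{a-1/2}$. For $a>1/2$ the claim is the two-term
Adams--Johnson resolution for the two groups (\cite{AJ87}, \cite[\S 6]{AMR18}). For
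$a=1/2$ it is the translation of this resolution to the wall.
\item If $K$ is split, let $\mathrm{St}$ be the kernel of the map from the standard
module of $\GL_2(k)$ onto the trivial representation. Take for $\varphi'$ the
parameter of $\Ind_\bQ(\eta_2\eta_1^{-1}\otimes\eta_1\mathrm{St})$. Then
\eqref{eq:resolution} is induction in stages. The factors of $Y_{\varphi_\psi}$ are
the four irreducible unitarily induced representations
$\eta_1\alpha\times\eta_2\beta$ with $\alpha,\beta\in\{1,\mathrm{St}\}$. As
$\eta_1\neq\eta_2$, the two with $\alpha\ne\beta$ are distinct, and $\vartheta$
exchanges them.
\end{itemize}
It follows that
$\tr_\vartheta Y_{\varphi_\psi}=\tr_\vartheta\pi_\psi\pm\tr_\vartheta Y_{\varphi'}$.
Since $\pi_\psi$ is not generic, applying $w$ shows that the sign is $+$. Stability
and the twisted identity now follow from \eqref{eq:standard} and
\eqref{eq:resolution}.

A noncentral $s$ exists only if $K$ is split. Its endoscopic group is then the Levi
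subgroup of $\bQ$, and the required identity is the formula for an induced character.
Finally, $I(\mu)$ is unitarily induced, and if $K$ is a field then $L(\psi)$ lies at
the end of a complementary series, by (L2).
\end{proof}

\section{Generic restricted parameters}\label{sec:generic}

In this section $\chi$ is not a square. We fix a family $c$ with $L^2_c(\chi)\ne0$
whose restricted parameter $\psi'$ is generic, and which is not of Yoshida type.

\subsection{Consequences of restriction}

\begin{lem}\label{lem:cuspidal}
Every constituent $\Pi$ of $L^2_c(\chi)$ is cuspidal. Each $\Pi_v$ is either
tempered, or generic and fully induced from a proper parabolic subgroup.
\end{lem}

\begin{proof}
If $\Pi$ were not cuspidal, its cuspidal support would have a nonzero real exponent,
by Langlands' criterion. Then $\std(c)$ would be the family of an isobaric sum with a
non-unitary summand (using \cite{GJ78} for the Klingen parabolic). This is impossible
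because $\psi'$ is generic.

If $\sigma_v$ is tempered, so is $\Pi_v$. Otherwise $\sigma_v$ is a subquotient of a
properly induced standard module with exponents $1/2>\lambda_1\ge\lambda_2\ge0$.
Extend its inducing representation to the Levi subgroup of $\bG$. The resulting
standard module of $\bG(F_v)$ is irreducible and generic by (L2). Its restriction to
$\Spb_4$ contains $\sigma_v$, so it is a twist of $\Pi_v$.
\end{proof}

\begin{lem}\label{lem:notendo}
We do not have $c=c(\pi_1)\oplus c(\pi_2)$ for cuspidal representations $\pi_i$ of
$\GL_2$ which both have central character $\chi$, or which satisfy
$\pi_1\cong\pi_2\cong\pi_1^\vee\otimes\chi$.
\end{lem}

\begin{proof}
As $c$ is not of Yoshida type, we need only exclude
$\pi_1\cong\pi_2\cong\pi_1^\vee\otimes\chi$. Put $\omega=\omega_{\pi_1}\chi^{-1}$.
Then $\omega^2=1$ and $\pi_1\otimes\omega\cong\pi_1$, so
\[L^S(s,\omega)L^S(s,\psi'\otimes\omega)=\zeta_F^S(s)^2L^S(s,\pi_1\times\pi_1^\vee).\]
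The right side has a triple pole at $s=1$. The left side has at most a double pole,
because the summands of $\psi'$ are distinct.
\end{proof}

\subsection{Stability}
Fix $t\ge0$. Let $I^\bG_{t,c}$ be the part of the discrete side of the trace formula
with central character $\chi$, Satake family $c$, and infinitesimal characters whose
imaginary part has norm $t$. It is the trace on the corresponding part of
$L^2_c(\chi)$, plus terms indexed by discrete automorphic representations of proper
Levi subgroups that are fixed by a regular Weyl element. Arthur's stabilisation
(\cite{Art03}, \cite[Lemma 3.3.1]{Art13}) says that
\begin{equation}\label{eq:STF}
f\longmapsto I^\bG_{t,c}(f)-\frac14\sum_{c'\mapsto c}I^\bH_{t,c'}(f^\bH)
\quad\text{is stable.}
\end{equation}

\begin{prop}\label{prop:stable}
Let $\{\pi^+,\pi^-\}$ be an $L$-packet at a place $v$, with central character
$\chi_v$. Then $m(\pi^+\otimes\Pi^v)=m(\pi^-\otimes\Pi^v)$ for every irreducible
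representation $\Pi^v$ of $\bG(\A^v)$ with Satake family $c$.
\end{prop}

\begin{proof}
We first show that only $L^2_c(\chi)$ contributes to \eqref{eq:STF}. A term from the
torus, from the Siegel Levi, or from a proper Levi of $\bH$ involves a character
$\eta=\chi\eta^{-1}$. So does a term from the Klingen Levi or from $\bH$ in which a
representation of $\GL_2$ is one-dimensional. There is no such $\eta$. The remaining
terms are those excluded by Lemma \ref{lem:notendo}.

By (L1), $\Theta=\tr\pi^+-\tr\pi^-$ is a combination of elliptic tempered characters.
The trace Paley--Wiener theorem gives a $\chi_v^{-1}$-equivariant test function $f_v$
whose trace is $\pm1$ on $\pi^\pm$, and is zero on all other irreducible tempered
representations and on all properly induced representations. By
\cite[Theorem 5.1]{Art93}, its regular orbital integrals vanish off the elliptic set,
and on that set they equal $\overline\Theta$ up to a volume factor.

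Since $\Theta$ is a transfer from $\bH$, its values on the conjugacy classes within a
strongly regular elliptic stable class are a combination of nontrivial characters of
the group indexing those classes. They therefore sum to zero. Thus all stable orbital
integrals of $f_v$ vanish. By \eqref{eq:STF} and Lemma \ref{lem:cuspidal}, for every
$f^v$ and each $t$ we have
\[0=I^\bG_{t,c}(f_vf^v)=\sum_{\Pi^v}
\bigl(m(\pi^+\otimes\Pi^v)-m(\pi^-\otimes\Pi^v)\bigr)\tr\Pi^v(f^v),\]
the sum being over the representations belonging to $t$ and $c$. We conclude by
linear independence of characters.
\end{proof}

\subsection{Global genericity}

\begin{prop}\label{prop:generic}
A constituent $\Pi$ of $L^2_c(\chi)$ which is generic at every place is globally
generic.
\end{prop}

\begin{proof}
Consider the theta lifts of the cuspidal representation $\Pi$ to the split groups
$\GO_{r,r}$. By Rallis' tower property, the first nonzero one is cuspidal. We rule
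out $r\le2$ by the unramified theta correspondence. If $r\le1$, then $\std(c_v)$ has
the eigenvalue $q_v$ (the order of the residue field) for almost all $v$, contrary to
the bound on the exponents of $\psi'$. If $r=2$, then
$\GSO_{2,2}=(\GL_2\times\GL_2)/\GL_1$, and $c=c(\pi_1)\oplus c(\pi_2)$ with $\pi_i$
cuspidal of central character $\chi$. This contradicts Lemma \ref{lem:notendo}.

In particular the lifts of $\sigma$ vanish for $r\le 2$. Each $\sigma_v$ is generic
for some Whittaker datum, so it has a nonzero lift to $\mathbf O_{3,3}$
\cite[Theorem 1.1]{GZ14}. The function $L^S(s,\sigma,\std)=L^S(s,\psi')$ has no zero
at $s=1$. By Theorem \ref{thm:GQT}, the lift of $\Pi$ to
$\GSO_{3,3}=(\GL_4\times\GL_1)/\GL_1$ is a nonzero space of cusp forms.

A nonzero cusp form on $\GL_4$ has a nonzero Whittaker function. The Whittaker
function of the lift of $f\in\Pi$ is an integral transform of the Whittaker function
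of $f$ (\cite{Sou87}, \cite[\S 2]{GRS97}). So $\Pi$ is globally generic.
\end{proof}

\begin{cor}\label{cor:general}
We have $c=c(\psi)$ for some $\psi$ of general type, and
$L^2_c(\chi)\cong\bigoplus_{\Pi\in\Pi_\psi}\Pi$.
\end{cor}

\begin{proof}
Let $\Pi$ be a constituent. By Lemma \ref{lem:cuspidal} and (L1), its non-generic
components are finite in number and of the form $\pi^-$. Replace each by $\pi^+$ to
obtain $\Pi^+$. Then $m(\Pi^+)=m(\Pi)>0$ by Proposition \ref{prop:stable}.

By Proposition \ref{prop:generic}, the global Whittaker functional is nonzero on
\emph{every} copy of $\Pi^+$ in $L^2(\chi)$. Uniqueness of local Whittaker functionals
gives $m(\Pi^+)=1$. By Theorem \ref{thm:GT}, $\Pi^+\in\Pi_\psi$ for some $\psi$ of
general type, and so $\Pi\in\Pi_\psi$. This $\psi$ is determined by $c$. By
Proposition \ref{prop:stable}, every member of $\Pi_\psi$ has the same multiplicity
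as $\Pi^+$.
\end{proof}

\section{Non-generic restricted parameters}\label{sec:nongeneric}

In this section $\chi$ is arbitrary. Automorphic forms are smooth vectors, not
necessarily finite under a maximal compact subgroup.

\subsection{Fourier coefficients}
Write the elements of $\bM$ as $(A,\lambda)=\diag(A,\lambda\,{}^tA^{-1})$, and
identify $\bN$ with the symmetric $2\times2$ matrices. Fix a nontrivial character $e$
of $\A/F$. A symmetric matrix $T$ defines the character $e_T(n)=e(\tr Tn)$ of $\bN$.
We have $e_T(mnm^{-1})=e_{T\cdot m}(n)$, where
$T\cdot(A,\lambda)=\lambda^{-1}\,{}^tATA$. If $T$ is nondegenerate, its stabiliser in
$\bM$ is $\GO(T)$. Over a field, its orbit consists of all forms with the same
discriminant.

For rational $T$ put $f_T(g)=\int_{\bN(F)\backslash\bN(\A)}f(ng)e_T(n)^{-1}dn$. Then
$f_T(\gamma g)=f_{T\cdot\gamma}(g)$ for $\gamma\in\bM(F)$. By weak approximation for
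$\bG/\bP$, the set $\bG(F)\bP(\A)$ is dense in $\bG(\A)$. Hence \emph{$f$ is
determined by the values $f_T(m)$ with $m\in\bM(\A)$}. If a Schwartz function $\alpha$
on $\bN(F_S)$ acts on $f$ by right convolution, then
\begin{equation}\label{eq:cutoff}
(\alpha*f)_T(m)=\widehat\alpha(T\cdot m_S)f_T(m).
\end{equation}
The same holds with $S$ replaced by a single place. We call a linear form which
transforms under $\bN$ by $e_T$ a \emph{$T$-functional}.

\begin{lem}\label{lem:nondeg}
A constituent $\Pi$ of $L^2(\chi)$ either is a character $\eta\circ\nu$, or contains
a form $f$ with $f_T(1)\ne0$ for some nondegenerate $T$. The first case holds as soon
as one finite component $\Pi_v$ is one-dimensional.
\end{lem}

\begin{proof}
The last statement is strong approximation for $\Spb_4$. Fix a finite place $v$, and
suppose that $\Pi_v$ is not one-dimensional. Then it has a nonzero $T_v$-functional
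for some nondegenerate $T_v$ \cite{RS16}. Choose $\alpha$ on $\bN(F_v)$ such that
$\widehat\alpha$ is supported on nondegenerate forms and $\widehat\alpha(T_v)\ne0$.
Then $\alpha*f\ne0$ for some $f\in\Pi$. By \eqref{eq:cutoff} its degenerate
coefficients vanish on $\bM(\A)$, so some nondegenerate coefficient does not. A
translate of $\alpha*f$ has the required property.
\end{proof}

\begin{prop}\label{prop:square}
If a constituent $\Pi$ of $L^2(\chi)$ has restricted parameter $1[5]$ or
$\pi[2]\boxplus1$, then $\chi$ is a square.
\end{prop}

\begin{proof}
In the first case almost all $\Pi_v$ are one-dimensional, so $\Pi=\eta\circ\nu$ and
$\chi=\eta^2$. In the second case, choose a nondegenerate $T$ such that
$\ell(f)=f_T(1)$ is nonzero on $\Pi$.

For $v\notin S$ the Satake parameter shows that $\Pi_v$ is a subquotient of a
representation induced from a character of $\bP(F_v)$. As $T$ is nondegenerate, only
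the open Bruhat cell contributes to the $(\bN,e_T)$-coinvariants of this induced
representation. They form a line on which $\SO(T)(F_v)$ acts trivially. So $\ell$ is
invariant under $\SO(T)(\A^S)$. It is also invariant under $\SO(T)(F)$, and hence
under $\SO(T)(\A)$ by weak approximation.

This group contains the central subgroup $\{z\in\A^\times:z^2=1\}$, on which $\chi$
must therefore be trivial. An element of $F$ which is everywhere locally a square is a
square, so this subgroup maps onto the $2$-torsion of $\A^\times/F^\times$. By duality
$\chi$ is a square.
\end{proof}

\subsection{Binary theta series}
Fix a quadratic field extension $E/F$, with character $\omega$ and norm form $T$. We
write $\GO=\GO(T)\subset\bM$, so that $\GO(F)=E^\times\rtimes\langle\iota\rangle$.

We recall the Weil representation $\Omega$ of $\GO\times\bG$. Let $\bX$ be the monoid
of pairs $(A,\lambda)$ with $A$ any $2\times2$ matrix and $\lambda$ invertible. Its
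unit group is $\bM$, and $T\cdot x$ makes sense for $x\in\bX$. The space of $\Omega$
consists of the Schwartz functions on $\bX$ with compact support in $\lambda$. On the
fibre over $\lambda$, the group $\Spb_4$ acts by the Weil representation of the form
$\lambda^{-1}T$. Putting $\kappa(A,\lambda)=\omega(\det A)|\det A|$, we have
\begin{equation}\label{eq:Weil}
\Omega(h,m)\Phi(x)=\kappa(h^{-1}m)\Phi(h^{-1}xm),\qquad
\Omega(n)\Phi(x)=e_{T\cdot x}(n)\Phi(x).
\end{equation}

For a unitary character $\mu_v$ of $E_v^\times$, let
$U(\mu_v)=\Ind_{E_v^\times}^{\GO(F_v)}\mu_v$. This is irreducible if
$\mu_v\ne\mu_v^\iota$, and is a sum of two distinct characters otherwise. Let $\tau_v$
be an irreducible summand. By Howe duality for similitudes \cite{Rob96,Rob01,GaT16},
the coinvariant space $(\Omega_v\otimes\tau_v)_{\GO(F_v)}$ has a unique irreducible
quotient $\theta(\tau_v)$, which determines $\tau_v$. For unramified data,
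$\theta(\tau_v)$ is the unramified representation attached to $(\Ind\mu_v)[2]$.

At a finite place, \eqref{eq:Weil} shows that taking $(\bN,e_{T'})$-coinvariants of
$\Omega_v$ means restricting functions to $\{x:T\cdot x=T'\}$. This set is $\GO(F_v)$
if $T'=T$. It is empty if $T'$ is nondegenerate with a different discriminant. So we
have:
\begin{itemize}
\item[$(*)$] The $(\bN,e_T)$-coinvariants of $\theta(\tau_v)$ are a quotient of
$\tau_v$. For nondegenerate $T'\notin T\cdot\bM(F_v)$, there is no nonzero
$T'$-functional on $\theta(\tau_v)$.
\end{itemize}

Now let $\mu$ be a Hecke character of $E$ with $\mu|_{\A^\times}=\chi$. An automorphic
form on $\GO$ with central character $\chi$ can be expanded under left translation by
$\A_E^\times$, which is compact modulo $E^\times\A^\times$. Let $U_\mu$ be the space
of forms in which only $\mu$ and $\mu^\iota$ appear. Left invariance under $\iota$
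says that the $\mu$-component determines the $\mu^\iota$-component. Taking the
$\mu$-component therefore embeds $U_\mu$ in $\bigotimes'U(\mu_v)$, and this is an
isomorphism if $\mu\ne\mu^\iota$. For $u\in U_\mu$ put
\[\theta(\Phi,u)(g)=\int_{\GO(F)\backslash\GO(\A)}\sum_{x\in\bX(F)}
\Omega(h,g)\Phi(x)\,u(h)\,dh.\]
The integrand has compact support, because $T$ is anisotropic. The $T$-th coefficient
retains the terms with $x\in\GO(F)$, and unfolds to
\begin{equation}\label{eq:coefficient}
\theta(\Phi,u)_T(m)=\int_{\GO(\A)}(\kappa\Phi)(h^{-1}m)\,u(h)\,dh.
\end{equation}

\begin{lem}\label{lem:theta}
The forms $\theta(\Phi,u)$ lie in $L^2(\chi)$. Their closed span $\Theta_\mu$ is
isomorphic to $\bigoplus_\tau\bigotimes'\theta(\tau_v)$, where $\tau$ runs over the
irreducible summands of $U_\mu$. Its Satake family is $c(\pi(\mu)[2])$.
\end{lem}

\begin{proof}
On a Siegel set modulo the centre, with torus coordinates $|a_1|\gg|a_2|\gg1$, the
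series is $O(|a_1a_2|)$ by \eqref{eq:Weil}. The measure is
$|a_1|^{-4}|a_2|^{-2}d^\times a$, so the series is square-integrable. The lift of
$\tau$ is thus semisimple. It is nonzero by \eqref{eq:coefficient}, so it is
$\bigotimes'\theta(\tau_v)$ by Howe duality. Distinct $\tau$ have distinct lifts.
\end{proof}

\begin{prop}\label{prop:exhaust}
Let $\Pi$ be an infinite-dimensional constituent of $L^2(\chi)$. Suppose that
$\Pi_v\cong\theta(\tau_v)$, with $\tau_v$ unramified, for almost all $v$. Then
$\Pi\subset\Theta_\mu$ for some $\mu$ with $\mu|_{\A^\times}=\chi$.
\end{prop}

\begin{proof}
It suffices to find one nonzero form in $\Pi$ which is a theta series.

By $(*)$, a nondegenerate form supporting a coefficient of $\Pi$ has the discriminant
of $T$ at almost all places. So it lies in $T\cdot\bM(F)$. By Lemma \ref{lem:nondeg}
there is an $f\in\Pi$ with $f_T(1)\ne0$. Choose $S$ so that $f$ and all the other data
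are unramified outside $S$, and so that the hypothesis holds there. Replace $f$ by
$\alpha*f$, where $\widehat\alpha$ has compact support in the open orbit
$T\cdot\bM(F_S)$ and $\widehat\alpha(T)=1$. By \eqref{eq:cutoff}, only the
coefficients indexed by $T\cdot\bM(F)$ are now nonzero on $\bM(\A)$.

For $m\in\bM(F_S)$, the function $u_m(h)=f_T(hm)$ is an automorphic form on $\GO$,
unramified outside $S$. By $(*)$ it is $\tau_v$-isotypic for $v\notin S$. So a
character $\mu$ appearing in it has $\{\mu_v,\mu_v^\iota\}$ prescribed for all
$v\notin S$. This determines $\mu\boxplus\mu^\iota$, and hence the pair
$\{\mu,\mu^\iota\}$. All the $u_m$ therefore lie in one finite-dimensional space $U$,
namely the vectors of $U_\mu$ which are unramified outside $S$.

The map $m\mapsto u_m$ is smooth, has compact support modulo $\GO(F_S)$, and satisfies
$u_{hm}=h\cdot u_m$. Choose $\beta\in C_c^\infty(\bM(F_S))$ with
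$\int_{\GO(F_S)}\beta(h^{-1}m)\,dh=1$ on its support. Write
$\beta(m)u_m=\sum_i(\kappa\Phi_i)(m)u_i$, where $(u_i)$ is a basis of $U$ and
$\Phi_i\in C_c^\infty(\bM(F_S))$. Let $\Phi^S$ be the characteristic function of the
integral points of $\bX(\A^S)$, and put
\[f'=\sum_i\theta(\Phi_i\otimes\Phi^S,u_i),\qquad d=f-f'.\]
By \eqref{eq:coefficient}, $d_T$ vanishes on $\GO(\A^S)\bM(F_S)$. The $\Phi_i$ are
supported on invertible elements, so $f'$ also has only coefficients indexed by
$T\cdot\bM(F)$ on $\bM(\A)$. To prove that $d=0$, it is now enough to show that $d_T$
vanishes on all of $\bM(\A)$.

Both $f$ and $f'$ are spherical and $\Pi_v$-isotypic for $v\notin S$. So $d$ is the
image of the spherical vector $\xi=\otimes\xi_v$ under a $\bG(\A^S)$-map from
$\bigotimes'_{v\notin S}\Pi_v$. Fix $m\in\bM(F_S)$. Composing this map with evaluation
of the $T$-th coefficient at $m$ gives a $T$-functional $\ell$ which vanishes on
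$\GO(\A^S)\xi$. Since $f_T(1)\ne0$, the image of $\xi_v$ in the
$(\bN,e_T)$-coinvariants of $\Pi_v$ is nonzero. By $(*)$ it generates them under
$\GO(F_v)$. Hence $\ell=0$, and $d_T(mm')=\ell(m'\xi)=0$ for all $m'\in\bM(\A^S)$.
\end{proof}

\subsection{Parameters of Soudry type}

\begin{cor}\label{cor:Soudry}\leavevmode
\begin{enumerate}
\item If $\chi$ is not a square and a constituent $\Pi$ of $L^2(\chi)$ has restricted
parameter $\omega[3]\boxplus\rho$, then $c(\Pi)$ is of Soudry type.
\item For any $\chi$ and any $\psi=\pi(\mu)[2]\in\Psi(\chi)$ of Soudry type,
$L^2_{c(\psi)}(\chi)=\Theta_\mu$. This space is the direct sum of all the
$\bigotimes'\theta(\tau_v)$ with $\tau_v\subset U(\mu_v)$ almost always unramified.
\end{enumerate}
\end{cor}

\begin{proof}
(1) For $v\notin S$, the Satake parameter of $\rho_v$ is $(1,-1)$ if $v$ is inert in
$E$. It is $(a,a^{-1})$ with $|a|=1$ if $v$ is split. In both cases it is that of
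$\Ind(\mu_v/\mu_v^\iota)$ for some unramified $\mu_v$. Now
\[\std\bigl((\Ind\mu_v)[2]\bigr)=\omega_v[3]\oplus\Ind(\mu_v/\mu_v^\iota),\]
and $\std$ determines a Satake parameter up to a scalar. After twisting $\mu_v$ by an
unramified character of the norm, we get $\Pi_v\cong\theta(\tau_v)$. So
$\Pi\subset\Theta_\mu$ for some $\mu$, by Proposition \ref{prop:exhaust}. If
$\mu=\mu^\iota$, then $\mu$ would factor through the norm and $\chi$ would be a square.

(2) By Proposition \ref{prop:exhaust}, each constituent lies in some $\Theta_{\mu'}$.
Comparing Satake families gives $\pi(\mu')=\pi(\mu)$, so $\mu'\in\{\mu,\mu^\iota\}$.
Now apply Lemma \ref{lem:theta}.
\end{proof}

\begin{prop}\label{prop:packets}
If $\psi=\pi(\mu)[2]$ is of Soudry type, then
$\Pi_{\psi_v}=\{\theta(\tau_v):\tau_v\subset U(\mu_v)\}$ for every $v$, each member
occurring once.
\end{prop}

\begin{proof}
Suppose first that $v$ is split. A partial Fourier transform realises $\Omega_v$ on
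functions on $F_v^4\times F_v^\times$, with $h=(a,b)\in E_v^\times$ and
$g\in\bG(F_v)$ acting by
\[\Omega_v(h,g)\Phi(y,\lambda)=
|a|^{-2}|\nu(g)|\,\Phi\bigl(a^{-1}yg,\lambda\nu(g)/ab\bigr).\]
The group $E_v^\times$ acts freely on $\{y\neq0\}$, with quotient $\bQ\backslash\bG$.
Integration against $\mu_v$ along the orbits maps $\Omega_v$ onto $I(\mu_v)$. No
nonzero equivariant distribution is supported on $\{y=0\}$, because $(a,a^{-1})$ acts
on the transverse jets there by non-unitary characters. So $I(\mu_v)$ is the space of
coinvariants of $\Omega_v\otimes U(\mu_v)$. It is unitary, hence semisimple, and so it
equals $\bigoplus\theta(\tau_v)$. This is the description of $\Pi_{\psi_v}$ in Section
\ref{subsec:packets}.

Suppose next that $v$ is not split and $\chi_v$ is not a square. Then $U(\mu_v)$ is
irreducible. Since $T$ is anisotropic, the constant term of $\theta(\Phi,u)$ along
$\bQ$ retains the terms in which one column of $A$ vanishes. These give the classical
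theta series on $\GL_2$, which span $\pi(\mu)$. By \eqref{eq:Weil} we obtain a nonzero
map
\[\Theta_\mu\longrightarrow
\Ind_\bQ\bigl(\omega|\cdot|^{-1}\otimes\pi(\mu)|\det|^{1/2}\bigr).\]
The source is semisimple, and the only irreducible submodule of the target is
$\bigotimes'L(\psi_w)$. So $\theta(U(\mu_v))=L(\psi_v)$, as required by (P3).

Finally, suppose that $v$ is not split and $\chi_v$ is a square. The assertion is
local and compatible with twisting, so we may assume that $\mu_v$ is trivial on
$F_v^\times$. Choose another non-split place $w$. The compact group
$E_v^\times/F_v^\times\times E_w^\times/F_w^\times$ embeds in
$\A_E^\times/E^\times\A^\times$. So the latter has a character $\mu_0$ which equals
$\mu_v$ at $v$ and has order greater than two at $w$. Then
$\mu_0\ne\mu_0^{-1}=\mu_0^\iota$, and $\psi_0=\pi(\mu_0)[2]$ is of Soudry type with
trivial central character. Theorem \ref{thm:Arthur}(1) describes $L^2_{c(\psi_0)}(1)$
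as the sum over the full product of the local Arthur packets. Corollary
\ref{cor:Soudry}(2) describes it as the sum over the full product of the sets of theta
lifts. Comparing the factors at $v$ gives the result.
\end{proof}

\section{Multiplicity formula}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:Arthur}(1) we may assume that $\chi$ is not a square. Then
$\Psi(\chi)$ consists of the parameters of types (a), (b) and (c). Distinct parameters
have distinct Satake families.

Suppose that $L^2_c(\chi)\ne0$. By Proposition \ref{prop:square}, the restricted
parameter is either generic or of the form $\omega[3]\boxplus\rho$. In the first case
$c$ is of Yoshida or general type, by Corollary \ref{cor:general}. In the second it is
of Soudry type, by Corollary \ref{cor:Soudry}(1). Hence
\[L^2(\chi)=\bigoplus_{\psi\in\Psi(\chi)}L^2_{c(\psi)}(\chi).\]

It remains to identify the summands, and in each case $\varepsilon_\psi=1$. For Yoshida
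type we use Theorem \ref{thm:CG}. For Soudry type we use Corollary \ref{cor:Soudry}(2)
and Proposition \ref{prop:packets}. For general type the summand is nonzero by Theorem
\ref{thm:GT}. Its restricted parameter is then generic by the previous paragraph, and
Corollary \ref{cor:general} applies.
\end{proof}

\end{document}
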